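\documentclass[english]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{example*}{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Prl}{\mathrm{Pr}^{L}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wK}{\widehat{K}}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Fun}{Fun}
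\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The Comonadic Tower for $\infty$-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The comonadic tower of any left adjoint between presentable $\infty$-categories is shown to converge to the associated localization. In particular, the long homology localization tower of a space converges for every ring spectrum. The comonadic tower stabilizes at a small ordinal for left exact functors, but not in general. For the monadic tower, presentability is removed from the convergence theorem and the optimal bound on the length is determined.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection{Background}

A right adjoint $G\colon\cD\to\cC$ lifts to the algebras over its monad. When $\cD$ has enough colimits, the lift is again a right adjoint, so the step can be repeated transfinitely. The result is the \emph{monadic tower} of $G$. Yanovski \cite{Yan} proved that if $\cC$ and $\cD$ are presentable $\infty$-categories, then this tower stabilizes at some small ordinal. Its stable value is the coreflective subcategory of $\cD$ generated under colimits by the image of the left adjoint.

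Dually, a left adjoint $F\colon\cC\to\cD$ with right adjoint $G$ has a \emph{comonadic tower}
\[
\cC\longrightarrow(\cdots\to\cD_\alpha\to\cdots\to\cD_1\to\cD_0=\cD),
\]
where each step passes to coalgebras. The adjunctions between $\cC$ and the $\cD_\alpha$ give monads $T_\alpha$ on $\cC$, and hence a \emph{localization tower} under every object,
\[
X\longrightarrow(\cdots\to T_\alpha X\to\cdots\to T_1X\to T_0X).
\]

\begin{example*}
Let $R$ be a ring spectrum and let $F=R\otimes\Sigma^\infty_+(-)\colon\Spc\to\Mod_R(\Sp)$. Then $T_1X$ is the $R$-nilpotent completion of the space $X$, which can differ from its Bousfield localization $L_RX$. For $R=\mathbb F_p$ or $R\subseteq\mathbb Q$, Dror and Dwyer \cite{DD} showed that the tower eventually reaches $L_RX$.
\end{example*}

This example motivated \cite{Yan}, but it is not covered by the theorem proved there, because presentability is not self-dual. That paper ends with the expectation that suitable variants of its results hold for comonadic towers. The difficulty is that the construction now involves limits, which $F$ need not preserve, and that the accessibility rank of $T_\alpha$ may grow with $\alpha$.

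\subsubsection{Main results}

Let $F\colon\cC\to\cD$ be a left adjoint between presentable $\infty$-categories. Call an object of $\cC$ \emph{local} if it is local with respect to the maps that $F$ inverts. We write $\cC_\infty\subseteq\cC$ for the local objects and $L$ for the reflection onto them. The \emph{size} $|X|$ of an object bounds the homotopy groups of the spaces of maps into $X$ from a fixed set of generators (Definition~\ref{Size}), and $\beth_\omega(\nu)$ is the least strong limit cardinal above $\nu$.

\begin{thm*}[Comonadic Convergence, \ref{Convergence}]
There is a cardinal $\mu$, depending only on $F$, such that the following hold.
\begin{enumerate}
\item For every $X\in\cC$, we have $LX\simeq T_\alpha X$ for all $\alpha\ge\beth_\omega(\max(\mu,|X|))$.
\item The functor $\cC\to\cD_\infty:=\lim_{\alpha\in\Ord}\cD_\alpha$ has a fully faithful right adjoint.
\item The image of this right adjoint is $\cC_\infty$, and $\cC_\infty$ is generated under limits by $G(\cD)$.
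\end{enumerate}
\end{thm*}

No further hypothesis on $F$ and no large cardinal axiom is involved. Specializing to conservative functors gives the counterpart of Yanovski's transfinite monadicity.

\begin{cor*}[Transfinite Comonadicity, \ref{Trans_Comonad}]
The functor $F$ is conservative if and only if it is an $\Ord$-indexed composition of comonadic functors, if and only if $G(\cD)$ generates $\cC$ under limits.
\end{cor*}

The literal dual of Yanovski's theorem would also assert that one small ordinal works for all objects. This is false in general, but true for exact functors of stable $\infty$-categories and for inverse image functors of $\infty$-topoi.

\begin{thm*}[Stabilization, \ref{Ulm} and \ref{Lex}]
\leavevmode
\begin{enumerate}
\item There is an additive left adjoint between module categories whose comonadic tower does not stabilize at any small ordinal.
\item If $F$ preserves finite limits, then $T_\alpha\simeq L$ for all $\alpha\ge\mu^+\cdot\omega+1$, and the comonadic tower stabilizes on $\cC_\infty$ at the following step.
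\end{enumerate}
\end{thm*}

In the counterexample, the localization tower is the Ulm filtration of an abelian group. It also tests the bound in the convergence theorem. For a strong limit cardinal $\lambda>\mu$, that bound says that the towers of all objects of size less than $\lambda$ stabilize by stage $\lambda$, and the counterexample shows that no smaller ordinal will do. We do not determine the best bound for objects of one given size, nor whether the bound for left exact functors is optimal.

For the monadic tower, we obtain the optimal bound, and presentability is not needed.

\begin{thm*}[Monadic Length, \ref{Monadic_Length} and \ref{Sharp}]
Let $G\colon\cD\to\cC$ be a right adjoint, where $\cD$ has sifted colimits, and let $\kappa$ be a regular cardinal. If $G$ preserves colimits of $\kappa$-indexed chains, then its monadic tower stabilizes at $\kappa$, on the subcategory of $\cD$ generated under colimits by the image of the left adjoint. For every $\kappa$, this bound is attained.
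\end{thm*}

A right adjoint between presentable $\infty$-categories is accessible, so this contains the main theorem of \cite{Yan}.

\subsubsection{Localization and completion}

The convergence theorem extends the theorem of Dror and Dwyer to all ring spectra, by an argument that does not use the structure of fundamental groups. For spectra in place of spaces, a single ordinal suffices. For instance, if $\pi_*R$ is countable, then the localization tower of \emph{every} spectrum reaches its $R$-localization by stage $\omega_1\cdot\omega+1$ (Example~\ref{Homology}). As a consequence of stabilization, every limit-preserving functor from $E$-local spectra to spaces is corepresentable, for any spectrum $E$ (Corollary~\ref{Brown}).

The proofs rest on the fact that $F$ cannot tell the step $T_{\alpha+1}X\to T_\alpha X$ from one that factors through $X$. We call maps of this kind \emph{ghosts}. A pigeonhole argument shows that a sufficiently long transfinite composite of ghosts is invisible to compact objects, and countably many such composites suffice to reach $LX$.

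\subsubsection{Relation to other work}

For ordinary categories, monadic towers go back to Applegate and Tierney \cite{AT}; see also \cite{MS,AHT} and the recent work of Kawase and Nasu \cite{KN} on lengths of decompositions. We claim no novelty for the monadic bound in that setting, and Example~\ref{Sharp} is in the spirit of \cite{MS}. The ordinary localization tower is due to Fakir \cite{Fak}, and is studied further in \cite{CF}. It converges because it is a descending chain of subobjects, an argument that is unavailable for $\infty$-categories. The passage from an $\infty$-categorical monad to its completion is described by Farjoun and Ivanov \cite{FI} in terms of codensity.

Yanovski suggested approaching the dual problem through an $\infty$-categorical reflection theorem, which has since been proved by Ragimov and Schlank \cite{RS}. Combined with \cite[\S2]{Yan}, it shows that if $F$ is conservative, then $G(\cD)$ generates $\cC$ under limits \emph{and sufficiently filtered colimits}. Convergence of the tower requires generation under limits alone. We do not use the reflection theorem.

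Two of our arguments adapt known ones. The construction of a countable chain of small objects with acyclic colimit, in Proposition~\ref{Persistence}, is modeled on Bousfield's cardinality argument \cite{Bou}. Lemma~\ref{Worrell} is a variant of Worrell's theorem on final sequences of set functors \cite{Wor}; see also \cite{AMM}. The words `ghost' and `phantom' are borrowed from \cite{Chr}.

\subsubsection{Conventions}

Our terminology for $\infty$-categories is that of \cite{HTT,HA}, and limits and colimits are small unless indexed by $\Ord$. Regular cardinals are infinite. We use the following notation.
\begin{itemize}
\item $\Prl$ is the $\infty$-category of presentable $\infty$-categories and left adjoints.
\item $\Ord$ is the poset of small ordinals. A \emph{tower} is a contravariant functor on an initial segment of $\Ord$. It is \emph{continuous} if its value at each limit ordinal is the limit of the earlier values.
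\item $[X,Y]=\pi_0\Map(X,Y)$, and $\cC^\kappa\subseteq\cC$ is the subcategory of $\kappa$-compact objects.
\item $\Ar(\cC)=\Fun([1],\cC)$. If $\cC$ is $\kappa$-compactly generated, then so is $\Ar(\cC)$, and its $\kappa$-compact objects are the arrows between $\kappa$-compact objects.
\end{itemize}

\section{Completeness and Splitting}

In this section, we recall the comonadic tower and isolate a splitting property of its successor steps (Lemma~\ref{Splitting}). The dual of this property already yields the optimal bound for the monadic tower (Theorem~\ref{Monadic_Length}).

\subsubsection{Complete objects}

Let $F\colon\cC\to\cD$ have a right adjoint $G$, and suppose that $\cC^\op$ has sifted colimits. We recall the dual of the construction in \cite[\S4]{Yan}. Start with $\cD_0=\cD$ and $F_0=F$. Given an adjunction $F_\alpha\dashv G_\alpha$, let $\cD_{\alpha+1}$ be the $\infty$-category of coalgebras over $F_\alpha G_\alpha$, and let $F_{\alpha+1}\colon\cC\to\cD_{\alpha+1}$ be the comparison functor. For a limit ordinal $\delta$, let $\cD_\delta=\lim_{\alpha<\delta}\cD_\alpha$. Every $F_\alpha$ has a right adjoint $G_\alpha$, by the dual of \cite[\S4.7.3]{HA} at successors and by \cite[Theorem B]{HY} at limits.

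\begin{defn}
Put $T_\alpha=G_\alpha F_\alpha$ and $T=T_0$. An object $X\in\cC$ is \emph{$\alpha$-complete} if the unit $\eta\colon X\to T_\alpha X$ is an isomorphism.
\end{defn}

We shall use the following facts, whose duals can be found in \cite[\S\S3--4]{Yan}.
\begin{enumerate}
\item[(T1)] The projection $\cD_\alpha\to\cD$ is conservative and carries $F_\alpha$ to $F$.
\item[(T2)] Let $Y\in\cD_\alpha$ have images $Y_\beta\in\cD_\beta$. The objects $Z_\beta=G_\beta Y_\beta$, which represent the presheaves $\Map(F_\beta(-),Y_\beta)$, form a continuous tower. For $Y=F_\alpha X$, this is the tower $T_\bullet X$ under $X$.
\item[(T3)] The object $T_{\alpha+1}X$ is the totalization of the cosimplicial resolution $T_\alpha^{\bullet+1}X$.
\item[(T4)] Every object in the image of $G_\alpha$ is $(\alpha+1)$-complete.
\end{enumerate}

\begin{lem}\label{Complete}
An $\alpha$-complete object is $\beta$-complete for all $\beta\ge\alpha$. A limit of $\alpha$-complete objects is $(\alpha+1)$-complete.
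\end{lem}
\begin{proof}
The first claim follows by induction, from (T4) at successors and from continuity at limits. If $X=\lim X_i$ with every $X_i$ being $\alpha$-complete, then $T_\alpha X\to\lim T_\alpha X_i\simeq X$ is a retraction of the unit. So $X$ is a retract of $T_\alpha X$, which is $(\alpha+1)$-complete by (T4).
\end{proof}

\subsubsection{Splitting}

In the situation of (T2), let $\varepsilon_\beta\colon FZ_\beta\to Y_0$ be the image in $\cD$ of the counit $F_\beta G_\beta Y_\beta\to Y_\beta$. It is adjoint to the transition map $Z_\beta\to Z_0=GY_0$, so $FZ_\bullet$ is a tower over $Y_0$.

\begin{lem}[Splitting]\label{Splitting}
Let $Y\in\cD_{\alpha+1}$, and let $t\colon Z_{\alpha+1}\to Z_\alpha$ be the transition map. There is a map $s\colon Y_0\to FZ_\alpha$ such that
\[
Ft\simeq s\circ\varepsilon_{\alpha+1}\qquad\text{and}\qquad\varepsilon_\alpha\circ s\simeq\Id.
\]
\end{lem}
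\begin{proof}
Let $U\colon\cD_{\alpha+1}\to\cD_\alpha$ be the forgetful functor, $R$ its right adjoint, and $c\colon Y\to RUY$ the unit. Since $UF_{\alpha+1}\simeq F_\alpha$, we have $G_{\alpha+1}R\simeq G_\alpha$, and under this identification $t=G_{\alpha+1}(c)$.

Write $e$ for the counit of $F_{\alpha+1}\dashv G_{\alpha+1}$. The transformation $UeR\colon F_\alpha G_\alpha\to UR$ is the canonical identification of $F_\alpha G_\alpha$ with the comonad of $U\dashv R$. As $U$ is conservative, $e_{RUY}$ is an isomorphism. Put $\tilde s=e_{RUY}^{-1}\circ c$. Naturality of $e$ with respect to $c$ gives
\[
F_{\alpha+1}t\simeq\tilde s\circ e_Y.
\]
The counit of $F_\alpha\dashv G_\alpha$ at $UY$ is $Ue_{RUY}$ followed by the counit $URUY\to UY$. By the triangle identity, its composite with $U\tilde s$ is the identity. We take $s$ to be the image of $\tilde s$ in $\cD$.
\end{proof}

\subsubsection{The monadic tower}

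For the rest of this section we reverse the arrows. Thus $G\colon\cD\to\cC$ is a right adjoint with monadic tower $\cC_\bullet$. We have adjunctions $F_\alpha\dashv G_\alpha$ between $\cC_\alpha$ and $\cD$, and comonads $M_\alpha=F_\alpha G_\alpha$ on $\cD$.

\begin{thm}\label{Monadic_Length}
Let $G\colon\cD\to\cC$ have a left adjoint $F$. Suppose that $\cD$ has sifted colimits and that $G$ preserves colimits of $\kappa$-indexed chains, for a regular cardinal $\kappa$.
\begin{enumerate}
\item The functor $\cC_\alpha\to\cC_\kappa$ is an equivalence for all $\alpha\ge\kappa$.
\item The functor $F_\kappa\colon\cC_\kappa\to\cD$ is fully faithful.
\item Its image is the subcategory generated under colimits by $F(\cC)$.
\end{enumerate}
\end{thm}
\begin{proof}
We start with (2). Let $X\in\cC_\kappa$ have images $X_\alpha\in\cC_\alpha$, and put $W_\alpha=GF_\alpha X_\alpha$. The units give compatible maps $u_\alpha\colon X_0\to W_\alpha$. By the duals of (T1) and (T2), it suffices to show that
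\[
X_0\longrightarrow GF_\kappa X\simeq G\big(\colim_{\alpha<\kappa}F_\alpha X_\alpha\big)\simeq\colim_{\alpha<\kappa}W_\alpha
\]
is an isomorphism. By the dual of Lemma~\ref{Splitting}, the map $W_\alpha\to W_{\alpha+1}$ factors through a retraction of $u_\alpha$. In other words, as a map in $\cC_{X_0/}$ it factors through an initial object. Homotopy groups commute with filtered colimits, so
\[
\Map(A,X_0)\longrightarrow\colim_{\alpha<\kappa}\Map(A,W_\alpha)
\]
is an isomorphism for all $A\in\cC$. Thus $X_0$ is the colimit of the $W_\alpha$ in presheaves on $\cC$, and therefore also in $\cC$.

By (2), the monad $G_\kappa F_\kappa$ is the identity. Hence $\cC_{\kappa+1}\simeq\cC_\kappa$ compatibly with the functors from $\cD$, and (1) follows by induction.

The image of $F_\kappa$ consists of the objects $Y$ with $M_\kappa Y\simeq Y$ via the counit. It is coreflective, so it is closed under colimits. It contains $F(\cC)$ by the duals of (T4) and Lemma~\ref{Complete}. Conversely, induction on $\alpha$ using the duals of (T2) and (T3) shows that every $M_\alpha Y$ is an iterated colimit of objects of $F(\cC)$. This proves (3).
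\end{proof}

\begin{example}[Sharpness]\label{Sharp}
Let $\cD$ be the ordinary category of pointed sets $(A,*)$ equipped with subsets $R_\beta\subseteq A$ for $\beta<\kappa$, subject to two axioms. Each $R_\beta$ has at most one element, and $R_\beta$ is nonempty exactly when $*\in R_\gamma$ for all $\gamma<\beta$. Morphisms are pointed maps preserving all the $R_\beta$. This is a $\kappa$-ary limit theory. So $\cD$ is locally $\kappa$-presentable, and the forgetful functor $G\colon\cD\to\Set$ is a right adjoint preserving $\kappa$-filtered colimits \cite[\S5.B]{AR}.

Define the \emph{level} of $A$ as the least $\beta$ with $*\notin R_\beta$, or as $\kappa$ if there is no such $\beta$. Morphisms do not decrease the level, and bijective ones preserve it. It follows that $G$ is conservative. Free objects have level $0$.

For $\beta<\kappa$, let $E_\beta$ be the two-element object of level $\beta$. The constant maps at $*$ form a cocone to $E_\beta$ from any diagram of objects of level less than $\beta$. The colimit of such a diagram therefore has level at most $\beta$. By induction, $M_\beta Y$ has level at most $\beta$ for all $Y$. The terminal object has level $\kappa$, so $G_\beta$ is not an equivalence for any $\beta<\kappa$. But $G_\kappa$ is a conservative coreflection, hence an equivalence. Thus the tower stabilizes exactly at $\kappa$.
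\end{example}

\section{Ghosts and Phantoms}

In this section, we show that long towers of ghosts have phantom composites (Proposition~\ref{Persistence} and Lemma~\ref{Local_Target}), and that countable towers of phantoms have trivial limits (Lemma~\ref{Milnor}). We end with the cardinality estimates that make these statements quantitative.

From now on, $F\colon\cC\to\cD$ is in $\Prl$ and has right adjoint $G$. The local objects form an accessible reflective subcategory $\cC_\infty$, and the reflection $L$ inverts the same maps as $F$ (see \cite[\S2]{Yan} and \cite[Propositions 5.5.4.15 and 5.5.4.16]{HTT}). By (T1), $F_\alpha$ also inverts the same maps as $F$. Hence $G_\alpha$ takes values in $\cC_\infty$, and $T_\alpha X\simeq T_\alpha LX$.

\subsubsection{Ghost maps}

\begin{defn}
Let $\cE$ be presentable and let $\Phi\colon\cE\to\Ar(\cD)$ preserve filtered colimits. An object $Q\in\cE$ is \emph{acyclic} if the arrow $\Phi Q$ is invertible. A map $f$ of $\cE$ is a \emph{ghost} if $\Phi f$ factors through an object of $\Ar(\cD)$ which is an invertible arrow.
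\end{defn}

The composite of a ghost with any map, on either side, is a ghost. We shall need two instances of the definition.

\begin{example}\label{Under}
Let $\cE=\Ar(\cC)$ and $\Phi=F$. Given $A\to B\to B'$, suppose that $FB\to FB'$ factors through an object $W$ for which $FA\to FB\to W$ is an isomorphism. This is then a factorization under $FA$, so $(A\to B)\to(A\to B')$ is a ghost.

In particular, $(X\to T_{\alpha+1}X)\to(X\to T_\alpha X)$ is a ghost. Indeed, we apply Lemma~\ref{Splitting} to $Y=F_{\alpha+1}X$ and use the triangle identity $\varepsilon_{\alpha+1}\circ F\eta\simeq\Id$.
\end{example}

\begin{example}\label{Over}
Let $Y_0\in\cD$ and $\cE=\cC_{/GY_0}$, and let $\Phi$ take $W\to GY_0$ to its adjoint $FW\to Y_0$. For a tower $Z_\bullet$ as in (T2), every map $Z_{\alpha+1}\to Z_\alpha$ is a ghost. Indeed, Lemma~\ref{Splitting} gives a factorization over $Y_0$ through the invertible arrow $\varepsilon_\alpha\circ s$.
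\end{example}

\begin{lem}\label{Telescope}
The colimit of a sequence of ghosts $S_0\to S_1\to S_2\to\cdots$ is acyclic.
\end{lem}
\begin{proof}
Factor each $\Phi S_n\to\Phi S_{n+1}$ through an invertible arrow $j_n$. By cofinality, $\Phi(\colim S_n)\simeq\colim j_n$, which is invertible.
\end{proof}

For the next two statements, assume that $\cE$ and $\cD$ are $\kappa$-compactly generated and that $\Phi$ preserves $\kappa$-compact objects.

\begin{lem}\label{Small_Ghost}
A ghost $S\to Q$ with $S\in\cE^\kappa$ factors as $S\to S'\to Q$, where $S'\in\cE^\kappa$ and $S\to S'$ is a ghost.
\end{lem}
\begin{proof}
Write $\Phi S=(A\to B)$. Every map from $\Phi S$ to an invertible arrow factors through the canonical map $\Phi S\to\Id_B$. So $\Phi S\to\Phi Q$ factors through $\Id_B$, which is $\kappa$-compact.

Present $Q$ as a $\kappa$-filtered colimit of $\kappa$-compact objects $Q_i$. For some $i$, the map $S\to Q$ lifts to $Q_i$ and the map $\Id_B\to\Phi Q$ lifts to $\Phi Q_i$. The two resulting maps $\Phi S\to\Phi Q_i$ agree in $\Phi Q$. Since $\Phi S$ is $\kappa$-compact, they agree after increasing $i$. Take $S'=Q_i$.
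\end{proof}

\begin{prop}[Persistence]\label{Persistence}
Let $\theta$ be a regular cardinal, and let $(P_\beta)_{\beta\le\theta}$ be a tower in $\cE$ in which every $P_{\beta+1}\to P_\beta$ is a ghost. Suppose that $\cE^\kappa$ has fewer than $\theta$ isomorphism classes, and that $[S,S']$ and $[S,P_0]$ have fewer than $\theta$ elements for all $S,S'\in\cE^\kappa$. Then every composite
\[
S\to P_\theta\to P_0,\qquad S\in\cE^\kappa,
\]
factors through an acyclic object which is a sequential colimit of $\kappa$-compact objects.
\end{prop}
\begin{proof}
Call a map $x\colon S\to P_0$ with $\kappa$-compact source \emph{persistent} if it lifts to $P_\beta$ for every $\beta<\theta$. The lifts need not be compatible. We claim that a persistent $x$ is of the form $x'\circ g$, where $g$ is a ghost and $x'$ is persistent.

For each $\beta<\theta$, choose a lift $S\to P_{\beta+1}$. Its composite to $P_\beta$ is a ghost, so by Lemma~\ref{Small_Ghost} it factors through a ghost $g_\beta\colon S\to S'_\beta$ with $S'_\beta\in\cE^\kappa$. Let $x_\beta$ be the composite $S'_\beta\to P_\beta\to P_0$, so that $x\simeq x_\beta g_\beta$. Up to isomorphism and homotopy, there are fewer than $\theta$ possible triples $(S'_\beta,g_\beta,x_\beta)$. As $\theta$ is regular, a single triple $(S',g,x')$ occurs for unboundedly many $\beta$. Then $x'$ is persistent, which proves the claim.

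The composite in the statement is persistent. Applying the claim repeatedly, we obtain ghosts $S=S_0\to S_1\to\cdots$ between $\kappa$-compact objects, together with homotopy compatible maps $S_n\to P_0$. A choice of homotopies gives a map $\colim S_n\to P_0$ extending the given one. Its source is acyclic by Lemma~\ref{Telescope}.
\end{proof}

\subsubsection{Phantom maps}

Assume that $\cC$ is $\kappa$-compactly generated.

\begin{defn}
A map $Q'\to Q$ in $\Ar(\cC)$ is a \emph{phantom} if every composite $S\to Q'\to Q$ with $S\in\Ar(\cC)^\kappa$ factors through an invertible arrow.
\end{defn}

\begin{lem}\label{Local_Target}
Let $Q$ be an arrow between local objects. Every map to $Q$ from an acyclic object of $\Ar(\cC)$ factors through an invertible arrow.
\end{lem}
\begin{proof}
A map $P\to Q$ factors through $LP$, which is invertible whenever $FP$ is.
\end{proof}

\begin{lem}\label{Milnor}
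If $\cdots\to Q_2\to Q_1\to Q_0$ are phantoms, then the arrow $\lim Q_n$ is invertible.
\end{lem}
\begin{proof}
Fix $A\in\cC^\kappa$ and consider the maps of spaces $q_n=\Map(A,Q_n)$. It suffices to show that every fiber of $\lim q_n$ is contractible. Such a fiber is the limit of a tower of fibers $W_n$ of the $q_n$.

Let $N$ be a finite space. A map $N\to W_{n+1}$ determines a map to $Q_{n+1}$ from the $\kappa$-compact arrow $N\otimes A\to A$. Its composite to $Q_n$ factors through an invertible arrow. Passing to fibers, we see that $N\to W_{n+1}\to W_n$ factors through a contractible space.

Take $N=\varnothing$ and $N=S^k$ for $k\ge0$. We find that the $W_n$ are nonempty, that the transition maps are constant on $\pi_0$, and that they are trivial on all homotopy groups. Thus $\lim W_n$ is nonempty, and it is contractible by the Milnor exact sequences \cite[IX.3.1]{BK}.
\end{proof}

\subsubsection{Size}

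For an infinite cardinal $\nu$, a space has \emph{size at most $\nu$} if its set of components and all its homotopy groups have at most $\nu$ elements. Equivalently, it is modeled by a simplicial set with at most $\nu$ simplices. Such spaces are closed under finite limits, and under colimits of diagrams with at most $\nu$ simplices. The limit of a diagram of such spaces with at most $\rho$ simplices, where $\rho$ is infinite, has size at most $\nu^\rho$.

\begin{defn}\label{Size}
The \emph{size} $|X|$ of $X\in\cC$, relative to $\kappa$, is the least infinite cardinal bounding the sizes of the spaces $\Map(S,X)$ for $S\in\cC^\kappa$. For a cardinal $\mu\ge\kappa$, the pair $(\kappa,\mu)$ \emph{controls} a functor $H\colon\cC\to\cC$ if
\begin{enumerate}
\item $\cC$ is $\kappa$-compactly generated and $H$ preserves $\kappa$-filtered colimits;
\item $\cC^\kappa$ has at most $\mu$ isomorphism classes, and $|S|,|HS|\le\mu$ for all $S\in\cC^\kappa$.
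\end{enumerate}
\end{defn}

\begin{lem}\label{Estimate}
\leavevmode
\begin{enumerate}
\item If $(\kappa,\mu)$ controls $H$, then $|HX|\le\max(\mu,|X|)$.
\item If $(\kappa,\mu)$ controls $T$, then $|T_\alpha X|\le2^\rho$, where $\rho=\max(\mu,|X|,|\alpha|)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), put $\nu=\max(\mu,|X|)$. The $\kappa$-filtered $\infty$-category $\cC^\kappa_{/X}$ has a model with at most $\nu$ simplices. For $S\in\cC^\kappa$, the space $\Map(S,HX)$ is the colimit over it of the spaces $\Map(S,HP)$, each of size at most $\mu$.

For (2), we show by induction on $\beta\le\alpha$ that $T_\beta$ preserves objects of size at most $2^\rho$. The case $\beta=0$ is (1). For $\beta>0$, by (T2) and (T3), $T_\beta$ is a limit of composites of earlier functors, over a diagram with at most $\rho$ simplices. Since $(2^\rho)^\rho=2^\rho$, the claim follows.
\end{proof}

\section{The Comonadic Tower}

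In this section, we prove the convergence theorem (Theorem~\ref{Convergence}). We then show that the comonadic tower need not stabilize (Theorem~\ref{Ulm}), although it does for left exact functors (Theorem~\ref{Lex}). Finally, we return to homology localization.

\subsubsection{Convergence}

Choose a regular cardinal $\kappa$ such that $\cC$ and $\cD$ are $\kappa$-compactly generated, and such that $G$ and $L\colon\cC\to\cC$ preserve $\kappa$-filtered colimits. Then $F$ preserves $\kappa$-compact objects. Choose $\mu$ such that $(\kappa,\mu)$ controls both $T$ and $L$.

\begin{thm}\label{Convergence}
Let $F\colon\cC\to\cD$ be in $\Prl$, with $(\kappa,\mu)$ as above.
\begin{enumerate}
\item For $X\in\cC$, the map $LX\to T_\alpha X$ is an isomorphism for all $\alpha\ge\beth_\omega(\max(\mu,|X|))$.
\item The functor $F_\infty\colon\cC\to\cD_\infty=\lim_{\alpha\in\Ord}\cD_\alpha$ has a fully faithful right adjoint $G_\infty$.
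\item The image of $G_\infty$ is $\cC_\infty$, and $\cC_\infty$ is generated under limits by $G(\cD)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Put $\nu=\max(\mu,|X|)$. Since $|LX|\le\nu$ and $T_\alpha X\simeq T_\alpha LX$, we may assume that $X$ is local. The arrows $P_\alpha=(X\to T_\alpha X)$ then form a continuous tower of arrows between local objects. Its successor maps are ghosts by Example~\ref{Under}. Define
\[
\alpha_0=0,\qquad\rho_n=\max(\nu,|\alpha_n|),\qquad\alpha_{n+1}=(2^{\rho_n})^+.
\]
The supremum of the $\alpha_n$ is $\lambda=\beth_\omega(\nu)$.

There are at most $\mu$ isomorphism classes of $\kappa$-compact arrows, and at most $\mu$ homotopy classes of maps between any two of them. By Lemma~\ref{Estimate}, each of them has at most $2^{\rho_n}$ homotopy classes of maps to $P_{\alpha_n}$. So Proposition~\ref{Persistence} applies to the tower $\beta\mapsto P_{\alpha_n+\beta}$ with $\theta=\alpha_{n+1}$. Note that $\alpha_n+\theta=\theta$. Together with Lemma~\ref{Local_Target}, it shows that
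\[
P_{\alpha_{n+1}}\longrightarrow P_{\alpha_n}
\]
is a phantom. By Lemma~\ref{Milnor}, $P_\lambda\simeq\lim_nP_{\alpha_n}$ is invertible. Thus $X$ is $\lambda$-complete, and Lemma~\ref{Complete} gives (1).

(2) Let $Y=(Y_\alpha)\in\cD_\infty$, and consider the tower $Z_\alpha=G_\alpha Y_\alpha$ of (T2). We shall show that it is eventually constant.

Choose an uncountable regular $\kappa'\ge\kappa$ such that $Y_0$ is $\kappa'$-compact. In Example~\ref{Over}, the $\infty$-category $\cE=\cC_{/GY_0}$ is $\kappa'$-compactly generated, and its $\kappa'$-compact objects are those that are $\kappa'$-compact in $\cC$. The functor $\Phi$ preserves $\kappa'$-compact objects.

For each $\alpha$, apply Proposition~\ref{Persistence} to the tower $\beta\mapsto Z_{\alpha+\beta}$, with $\theta$ sufficiently large and $S$ initial. We get a map $X_\alpha\to Z_\alpha$ whose source is acyclic. It is also $\kappa'$-compact, because $\kappa'$ is uncountable. The adjoint map $F_\alpha X_\alpha\to Y_\alpha$ lies over the isomorphism $FX_\alpha\to Y_0$, so it is an isomorphism by (T1).

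Since $\cC^{\kappa'}$ is essentially small, a single object $X$ is isomorphic to $X_\alpha$ for unboundedly many $\alpha$. Hence $Y_\alpha\simeq F_\alpha X\simeq F_\alpha LX$ for every $\alpha$. We do not need these isomorphisms to be compatible. By (1), $LX$ is $\alpha$-complete for all large $\alpha$. For such $\alpha$, the triangle identity shows that the counit
\[
F_\alpha Z_\alpha\longrightarrow Y_\alpha
\]
is an isomorphism, and so is $\varepsilon_\alpha\colon FZ_\alpha\to Y_0$. Thus $F$ inverts the transition maps of $Z_\bullet$ from some point on. These are maps between local objects, so they are isomorphisms.

Let $Z$ be the eventual value of the tower. Naturally in $W\in\cC$, we have
\[
\Map(F_\infty W,Y)\simeq\lim_\alpha\Map(W,Z_\alpha)\simeq\Map(W,Z).
\]
So $F_\infty$ has a right adjoint with $G_\infty Y=Z$. The components of the counit $F_\infty Z\to Y$ are isomorphisms for all large $\alpha$, and hence for all $\alpha$. Therefore $G_\infty$ is fully faithful.

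(3) By (1) and the formula for $G_\infty$, we have $G_\infty F_\infty\simeq L$, so the image of $G_\infty$ is $\cC_\infty$. This subcategory contains $G(\cD)$ and is closed under limits. Conversely, induction on $\alpha$ using (T2) and (T3) shows that $T_\alpha$ takes values in the subcategory generated under limits by $G(\cD)$. By (1), every local object is of the form $T_\alpha X$.
\end{proof}

\begin{cor}\label{Trans_Comonad}
For $F\colon\cC\to\cD$ in $\Prl$, the following are equivalent.
\begin{enumerate}
\item $F$ is conservative.
\item $F$ is an $\Ord$-indexed composition of comonadic functors.
\item $G(\cD)$ generates $\cC$ under limits.
\end{enumerate}
\end{cor}
\begin{proof}
Condition (1) says that $\cC_\infty=\cC$. By Theorem~\ref{Convergence}, this is equivalent to (3), and it makes $F_\infty$ an equivalence, which gives (2). Finally, transfinite compositions of conservative functors are conservative.
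\end{proof}

\begin{example}
For an $\infty$-topos $\mathcal X$, the truncations define a left adjoint $\mathcal X\to\prod_n\tau_{\le n}\mathcal X$. It inverts exactly the $\infty$-connective maps, so the local objects are the hypercomplete ones \cite[\S6.5.2]{HTT}. Hence every hypercomplete object is an iterated limit of truncated objects, whether or not its Postnikov tower converges.
\end{example}

\subsubsection{Failure of stabilization}

Fix a prime $p$. The Ulm filtration of an abelian group $B$ is defined by $p^0B=B$, by $p^{\alpha+1}B=p(p^\alpha B)$, and by intersections at limit ordinals. For every $\alpha$, the generalized Pr\"ufer group of length $\alpha+1$ is a group $B$ of cardinality at most $|\alpha|+\aleph_0$ with $p^\alpha B\ne0$ and $p^{\alpha+1}B=0$ \cite[\S81]{Fuc}.

\begin{thm}\label{Ulm}
Consider the left adjoint of ordinary categories
\[
F\colon\Ar(\Ab)\longrightarrow\Ab\times\mathrm{Vect}_{\mathbb F_p},\qquad(A\to B)\longmapsto(B,A/pA).
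\]
For every abelian group $B$ and every ordinal $\alpha$, we have
\[
T_\alpha(0\to B)=(p^\alpha B\hookrightarrow B).
\]
In particular, the comonadic tower of $F$ does not stabilize at any small ordinal. Moreover, if $\lambda>\mu$ is a strong limit cardinal, then for every $\alpha<\lambda$ there is a local object of size less than $\lambda$ which is not $\alpha$-complete.
\end{thm}
\begin{proof}
The right adjoint takes $(N,V)$ to the projection $N\times V\to N$. In an ordinary category, (T3) identifies $T_{\alpha+1}X$ with the equalizer of
\[
\eta T_\alpha,\ T_\alpha\eta\colon T_\alpha X\rightrightarrows T_\alpha T_\alpha X.
\]
In particular, $T_\alpha$ is a subfunctor of $T_0$.

We claim that $T_{\alpha+1}X$ is the largest subobject of $T_\alpha X$ on which every pair $f,g\colon T_\alpha X\to GY$ with $f\eta=g\eta$ agrees. The two displayed maps, followed by the monomorphism $T_\alpha T_\alpha X\to GFT_\alpha X$, form such a pair. This gives one inclusion. For the other, the unit $GY\to T_\alpha GY$ has a retraction $r$. For $\alpha=0$ this is the triangle identity, and for $\alpha>0$ it follows from (T4) and Lemma~\ref{Complete}. Therefore $f=r\circ T_\alpha f\circ\eta T_\alpha$. On $T_{\alpha+1}X$ this agrees with $r\circ T_\alpha(f\eta)$, which depends only on $f\eta$. This proves the claim.

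Now let $X=(0\to B)$, so that $T_0X=(B=B)$. Suppose that $T_\alpha X=(W\hookrightarrow B)$. By additivity and the claim, $T_{\alpha+1}X$ is the joint kernel of the maps $T_\alpha X\to G(N,V)$ that vanish on $X$. A map $T_\alpha X\to G(N,V)$ is a pair of homomorphisms $B\to N$ and $W/pW\to V$, and it vanishes on $X$ exactly when the first is zero. Hence $T_{\alpha+1}X=(pW\hookrightarrow B)$. At limit ordinals both sides of the asserted formula are intersections, so the formula follows by induction.

Take $B$ to be the generalized Pr\"ufer group of length $\alpha+1$. Then $X$ is $(\alpha+1)$-complete, hence local, but not $\alpha$-complete. In particular $T_{\alpha+1}\not\simeq T_\alpha$, so $\cD_{\alpha+1}\to\cD_\alpha$ is not an equivalence. Finally, $|X|\le2^{|\alpha|+\kappa}$, which is less than $\lambda$ when $\alpha<\lambda$.
\end{proof}

Up to Morita equivalence, this functor is extension of scalars from the ring of upper triangular $2\times2$ integer matrices to $M_2(\mathbb Z)\times\mathbb F_p$. Restricting it to the local objects gives a conservative example with the same tower.

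\subsubsection{Left exact functors}

The ordinal in Proposition~\ref{Persistence} depends on the target, because the ghost out of $S$ is chosen separately for each $\beta$. For left exact functors, the possible choices form a cofiltered category. This will remove the dependence.

An \emph{algebra} over an endofunctor $K$ of a complete $\infty$-category is an object $A$ with a map $a\colon KA\to A$. Limits of algebras are computed on underlying objects, and $a$ is itself a map of algebras $(KA,Ka)\to(A,a)$. So every algebra has a continuous \emph{derived tower} of algebras $(A_\beta,a_\beta)$, where $A_0=A$,
\[
(A_{\beta+1},a_{\beta+1})=(KA_\beta,Ka_\beta),
\]
and the transition map $A_{\beta+1}\to A_\beta$ is $a_\beta$.

\begin{lem}\label{Worrell}
Let $\cA$ be a small ordinary category and let $\wK$ be an endofunctor of $\Fun(\cA^\op,\Set)$. Suppose that for every $S\in\cA$ we have, naturally in $A$,
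\[
(\wK A)(S)\cong\colim_{i\in I_S}A(P_i),
\]
where $P\colon I_S\to\cA^\op$ is a filtered diagram with at most $\mu$ morphisms. Put $\lambda=\mu^+$. Then, in the derived tower of any $\wK$-algebra, the map $a_{\lambda\cdot2}$ is an isomorphism.
\end{lem}
\begin{proof}
Write $t_{\beta,\gamma}\colon A_\beta\to A_\gamma$ for the transition maps. They are maps of algebras, so for $\gamma<\beta$ we have
\[
t_{\beta+1,\gamma+1}=t_{\beta,\gamma+1}\circ a_\beta=\wK a_\gamma\circ\wK t_{\beta,\gamma+1}=\wK t_{\beta,\gamma}.
\]
In particular, $a_\lambda$ is the comparison map $\wK(\lim_{\beta<\lambda}A_\beta)\to\lim_{\beta<\lambda}\wK A_\beta$.

We first show that $a_\lambda$ is injective. Represent two elements with the same image by $x,x'\in A_\lambda(P_i)$. For each $\beta<\lambda$, some morphism $i\to j_\beta$ identifies their images in $A_\beta$. There are at most $\mu$ morphisms, so one of them works for unboundedly many $\beta$. That morphism identifies $x$ and $x'$.

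Since $\wK$ preserves injections, it follows by induction that the $A_\beta$ with $\beta\ge\lambda$ form a descending chain of subobjects of $A_\lambda$. It remains to show that $a_{\lambda\cdot2}$ is surjective. Let $z\in A_{\lambda\cdot2}(S)$. As an element of $A_{\lambda+1}(S)=\wK A_\lambda(S)$, it is represented by some $x\in A_\lambda(P_i)$. For $\lambda\le\beta<\lambda\cdot2$, the element $z$ lies in $\wK A_\beta(S)$, so some morphism $i\to j_\beta$ carries $x$ into $A_\beta$. Again, one morphism works for unboundedly many $\beta<\lambda\cdot2$. It carries $x$ into the intersection $A_{\lambda\cdot2}$, so $z$ lies in $\wK A_{\lambda\cdot2}(S)$.
\end{proof}

Suppose now that $T=GF$ preserves finite limits, and let $(\kappa,\mu)$ be any pair that controls $T$. We no longer require it to control $L$. Define an endofunctor of $\cE=\Ar(\cC)$ by
\[
K(A\to B)=(A\to B\times_{TB}TA),
\]
and let $\pi\colon K\to\Id$ be the projection. The functor $K$ preserves finite limits and $\kappa$-filtered colimits.

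Every component of $\pi$ is a ghost. Indeed, by the triangle identity, the map $F(B\times_{TB}TA)\to FB$ factors as
\[
F(B\times_{TB}TA)\to FTA\to FA\to FB,
\]
and the induced endomorphism of $FA$ is the identity. So Example~\ref{Under} applies.

\begin{prop}\label{Uniform}
Let $Q$ be an arrow between local objects, and let $Q_\bullet$ be the derived tower of the $K$-algebra $(Q,\pi_Q)$. For $\lambda=\mu^+$, the map $Q_{\lambda\cdot2}\to Q$ is a phantom.
\end{prop}
\begin{proof}
Let $\cA$ be a skeleton of the homotopy category of $\cE^\kappa$. For $P\in\cE$, let $hP$ be the presheaf $[-,P]$ on $\cA$. We first describe $hKP$ in terms of $hP$.

For $S\in\cA$, let $J_S$ be the category of pairs $(P,u)$ with $P\in\cA$ and $u\in[S,KP]$. A morphism $(P,u)\to(P',u')$ is an element $g\in[P,P']$ with $Kg\circ u=u'$. The category $J_S$ has at most $\mu$ morphisms.

It is also cofiltered. Given two parallel morphisms $g,g'\colon(P,u)\to(P',u')$, let $E$ be an equalizer in $\cE$ of representatives of $g$ and $g'$. Since $K$ is left exact, $u$ lifts to $KE$. Since $K$ preserves $\kappa$-filtered colimits, the lift factors through $KP''$ for some $P''\to E$ with $P''\in\cA$. This gives a morphism to $(P,u)$ that equalizes $g$ and $g'$. The same argument with a finite product in place of $E$ shows that every finite set of objects receives maps from a common object.

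Define an endofunctor of presheaves on $\cA$ by
\[
(\wK A)(S)=\colim_{(P,u)\in J_S^\op}A(P).
\]
Sending $(P,u,x)$ to $Kx\circ u$ gives a natural transformation $\wK h\to hK$. It is invertible on $\kappa$-compact objects by the co-Yoneda lemma. Both sides preserve $\kappa$-filtered colimits, so it is an isomorphism. Thus $h$ takes $K$-algebras to $\wK$-algebras.

Let $A_\bullet$ be the derived tower of the $\wK$-algebra $hQ$. There are compatible algebra maps $hQ_\beta\to A_\beta$, starting from the identity. They are obtained by applying $\wK$ at successors and by the universal property of the limit at limit ordinals.

Let $S_0\in\cA$, and let $S_0\to Q_{\lambda\cdot2}$ be a map. It gives an element $z_0\in A_{\lambda\cdot2}(S_0)$, whose image $x_0\in A_0(S_0)=[S_0,Q]$ is the composite map to $Q$. By Lemma~\ref{Worrell}, we may choose inductively
\[
S_{n+1}\in\cA,\qquad u_n\colon S_n\to KS_{n+1},\qquad z_{n+1}\in A_{\lambda\cdot2}(S_{n+1})
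\]
such that $a_{\lambda\cdot2}$ takes the class of $(S_{n+1},u_n,z_{n+1})$ to $z_n$. Let $x_n\in[S_n,Q]$ be the image of $z_n$. Since $A_{\lambda\cdot2}\to A_0$ is a map of algebras,
\[
x_n=\pi_Q\circ Kx_{n+1}\circ u_n=x_{n+1}\circ(\pi_{S_{n+1}}\circ u_n).
\]
So $x_0$ factors through the colimit of the sequence of ghosts $\pi_{S_{n+1}}\circ u_n$. Lemmas~\ref{Telescope} and~\ref{Local_Target} finish the proof.
\end{proof}

\begin{thm}\label{Lex}
Let $F\colon\cC\to\cD$ be in $\Prl$. Suppose that $T=GF$ preserves finite limits, as is the case when $F$ does, and that $(\kappa,\mu)$ controls $T$. Put $\theta=\mu^+\cdot\omega+1$. Then $L\simeq T_\alpha$ for all $\alpha\ge\theta$, and $F_\alpha$ restricts to an equivalence $\cC_\infty\simeq\cD_\alpha$ for all $\alpha>\theta$.
\end{thm}
\begin{proof}
Put $\lambda=\mu^+$ and let $X$ be local. Consider an arrow $Q=(X\to B)$ in which $B$ is $\gamma$-complete, for some $\gamma\ge1$. The functor $K$ does not change sources, so the derived tower of $(Q,\pi_Q)$ has the form $Q_\beta=(X\to B_\beta)$. Here
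\[
B_{\beta+1}=B_\beta\times_{TB_\beta}TX,\qquad B_\delta=\lim_{\beta<\delta}B_\beta\quad\text{for limit ordinals }\delta.
\]
The objects $TB_\beta$ and $TX$ are $1$-complete by (T4). By Lemma~\ref{Complete} and induction, $B_\beta$ is $(\gamma+\beta+1)$-complete. In particular, it is local.

Start with $Q^{(0)}=(X\to *)$, and let $Q^{(n+1)}$ be the term of index $\lambda\cdot2$ in the derived tower of $(Q^{(n)},\pi)$. By the previous paragraph, the target of every $Q^{(n)}$ is $(\lambda\cdot\omega)$-complete. By Proposition~\ref{Uniform}, the maps $Q^{(n+1)}\to Q^{(n)}$ are phantoms. So, by Lemma~\ref{Milnor}, $X$ is the limit of these targets. It is therefore $\theta$-complete by Lemma~\ref{Complete}, which gives the first claim.

It follows that $F_\theta$ restricts to a fully faithful left adjoint $\cC_\infty\to\cD_\theta$, with the same comonad $F_\theta G_\theta$. A fully faithful left adjoint is comonadic \cite[\S3]{Yan}, so $F_{\theta+1}$ restricts to an equivalence $\cC_\infty\simeq\cD_{\theta+1}$. The comonad $F_{\theta+1}G_{\theta+1}$ is then the identity, and the tower is constant from there on.
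\end{proof}

Stabilization gives a form of Brown representability for the dual.

\begin{cor}\label{Brown}
Let $F\colon\cC\to\cD$ in $\Prl$ be conservative and left exact. A limit-preserving functor $H\colon\cC\to\Spc$ is corepresentable as soon as $HG$ is. In particular, for every spectrum $E$, every limit-preserving functor from $E$-local spectra to $\Spc$ is corepresentable.
\end{cor}
\begin{proof}
The functors $T_0$ and $HT_0=(HG)F$ are accessible. Accessible functors between presentable $\infty$-categories are closed under composition and limits. Since $H$ preserves limits, (T2) and (T3) show by induction that all $T_\alpha$ and $HT_\alpha$ are accessible. By Theorem~\ref{Lex}, $H\simeq HT_\theta$. So $H$ is accessible, and hence corepresentable \cite[Proposition 5.5.2.7]{HTT}.

For the last claim, take $F=E\otimes(-)\colon\Sp_E\to\Sp$. The functor $\pi_0HG$ is a product-preserving homological functor on the stable homotopy category. By Neeman's theorem \cite{Nee}, such a functor is corepresented by some $u\in\pi_0HG(W)$. The transformation $\Map(W,-)\to HG$ induced by $u$ is then an isomorphism on all homotopy groups, as both functors preserve finite limits.
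\end{proof}

\subsubsection{Homology localization tower}

\begin{example}\label{Homology}
Let $R$ be an $\mathbb E_1$-ring spectrum. For the functor
\[
R\otimes\Sigma^\infty_+(-)\colon\Spc\longrightarrow\Mod_R(\Sp),
\]
the reflection $L$ is Bousfield's $R$-homology localization, and $T_\bullet X$ is the long homology localization tower (see \cite[\S4]{Yan}). By Theorem~\ref{Convergence}, this tower stabilizes on $L_RX$ for every space $X$. Moreover, the $R$-local spaces are generated under limits by the spaces $\Omega^\infty M$, for $R$-modules $M$.

The functor $R\otimes(-)\colon\Sp\to\Mod_R(\Sp)$ is exact, and its monad is controlled by $(\omega,\mu)$ with $\mu=\max(\aleph_0,|\pi_*R|)$. By Theorem~\ref{Lex}, we have
\[
L_RX\simeq T_{\mu^+\cdot\omega+1}X
\]
for every spectrum $X$, with no connectivity or finiteness assumption on $R$ or $X$.
\end{example}

The unstable functor in this example is not left exact in general, so Theorem~\ref{Lex} does not apply to it. We do not know whether, for a given $R$, the towers of all spaces stabilize at a common ordinal.

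\end{document}
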